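# Invariants of arbitrarily many polynomially coupled agents are decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Platzer's calculus for distributed hybrid systems is complete relative to an undecidable oracle for differential equations with unboundedly many agents. We show that no oracle is needed for invariants of agents with arbitrary positive weights and polynomial all-to-all coupling. There is an explicit number $N_0$ such that a closed or open universally quantified property is invariant for all population sizes as soon as it is invariant for at most $N_0$ agents. The property may combine constraints on tuples of agents, such as collision avoidance, with sums over the whole population. It need not be semialgebraic.

For semialgebraic properties we obtain a decision procedure and a complete proof rule. These extend to hybrid systems in which agents appear and disappear, and the cutoff extends to the mean-field transport equation. We also show that five natural relaxations of the hypotheses each make invariance undecidable.

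## 1. Introduction

Quantified differential dynamic logic, QdL, was introduced to verify physical systems with an unbounded and changing number of participants [16]. Its completeness theorem reduces every valid formula to valid formulas about quantified differential equations. An oracle supplies those formulas, and they are not recursively enumerable. This leaves the question of what can actually be proved about a differential equation for all numbers of agents at once. We answer it for invariants, the standard means of proving safety, in a large class of coupled nonlinear systems.

### Previous results

*In fixed dimension*, Liu, Zhan and Zhao [12] proved that semialgebraic invariance under polynomial differential equations is decidable. Platzer and Tan [18] gave a complete axiomatization in differential dynamic logic, dL, and Panja and Platzer [14] recently gave a more efficient one. Oracle-free completeness is also known for robust properties [1, 17]. All these results treat one dimension at a time.

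*For unboundedly many agents*, quantified differential invariants [15] give sufficient conditions for nonlinear dynamics. Small-model theorems are known for networks of rectangular hybrid automata (Johnson and Mitra [11]) and of linear hybrid automata (Damm, Horbach and Sofronie-Stokkermans [7]). Those models allow pointers between agents, but within a mode the admissible velocities do not depend on the continuous state.

*For mean-field equations*, invariance has been characterized by tangency conditions in Wasserstein space [5]. These conditions are infinite-dimensional and do not give an algorithm.

I know of no earlier decision procedure or oracle-free completeness theorem for invariants of unboundedly many agents with nonlinear continuous coupling.

### The difficulty

The fixed-dimensional theory rests on the fact that finitely many Lie derivatives determine the local sign of a polynomial along a solution. No such number works for all population sizes. Already for $y_i'=a_iy_i$, the sum $\sum_{i\le N}y_i(t)$ can vanish to order exactly $N-1$.

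Our proof shows that invariance need only be checked at states whose weights are algebraically generic among all weights giving the same aggregates. At those states, boundedly many agents suffice to construct a curve that is tangent to the true trajectory and satisfies the property exactly.

## 2. Model and results

Fix integers $e\ge0$ and $d,r,\delta\ge1$. A **state** with $N\ge0$ agents consists of global variables $z\in\mathbb R^e$, agent states $x_1,\dots,x_N\in\mathbb R^d$, and weights $w_1,\dots,w_N>0$. The dynamics is

$$
z'=f_0(z,m),\qquad x_i'=f_1(z,m,x_i),\qquad w_i'=0,\qquad m=\sum_{i=1}^N w_i\,g(x_i)\in\mathbb R^r. \tag{1}
$$

Here $f_0,f_1,g$ are real polynomial maps of degree at most $\delta$, independent of $N$. The components of $m$ are the **aggregates**. Weights represent masses or influence strengths and enter only through aggregates.

Every interaction $\sum_jw_jK(x_i,x_j)$ with polynomial $K$ has this form, by expanding $K$ in monomials of $x_j$. Constant coordinates can encode agent types and individual parameters. Examples include weighted consensus, Kuramoto oscillators in sine and cosine coordinates, and the swarm

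$$
p_i'=u_i,\qquad u_i'=(1-|u_i|^2)u_i-\sum_jw_j\nabla V(p_i-p_j)
$$

with a polynomial potential $V$. In the language of QdL, we add weighted sums to the terms and omit pointers between agents.

A **universal property** $\Phi$ of arity $k$ that mentions $s\le r$ aggregates is given by sets $B_j\subseteq\mathbb R^{e+s+jd}$ for $0\le j\le k$. It asserts that

$$
(z,m_1,\dots,m_s,x_{i_1},\dots,x_{i_j})\in B_j
\quad\text{for all }j\le k\text{ and all distinct }i_1,\dots,i_j .
$$

It is **closed** if all $B_j$ are closed, and **open** if all are open. For example,

$$
\sum_lw_l=1\quad\wedge\quad\forall i\ne j:\ |p_i-p_j|^2\ge 1+\sum_lw_l|u_l|^2
$$

is closed, with $k=s=2$.

An **evolution domain** $Q$ is an open universal property. It may have any arity and mention all the aggregates. We call $\Phi$ **invariant for $N$ agents** if every $N$-agent solution of (1) on an interval $[0,T]$ that satisfies $Q$ throughout and $\Phi$ initially satisfies $\Phi$ throughout. This quantifies over all positive weights, so it implies invariance for equal weights.

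To define the cutoff, put

$$
M(n)=2^{\nu+1}(s\delta+\nu\delta^2)^{\nu},\qquad\text{where }\nu=e+dn,
$$

and

$$
\kappa_0=0,\qquad n_j=r(\kappa_j+3),\qquad \kappa_{j+1}=M(n_j+s),\qquad N_0=n_s+k. \tag{2}
$$

The function $M$ and the sequence $(n_j)$ are increasing.

**Theorem 1 (cutoff).** *Let $\Phi$ be a closed or open universal property of arity $k$ that mentions $s$ aggregates. If $\Phi$ is invariant for every $N\le N_0$, then it is invariant for every $N$.*

The sets $B_j$ are arbitrary closed sets or arbitrary open sets. The cutoff does not depend on them, on $Q$, or on the coefficients in (1).

**Theorem 2 (decidability and completeness).** *Suppose that the coefficients are rational, all sets are given by formulas of real arithmetic, and $\Phi$ is closed or open.*

1. *It is decidable whether $\Phi$ is invariant for all $N$. For a family of such problems with real parameters, the set of parameters for which invariance holds is semialgebraic and computable.*
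2. *The dL calculus of [18], together with the sound finitary rule (C) of Section 5, proves every such valid invariance statement without an oracle.*
3. *Inductive invariance is likewise decidable for the distributed hybrid automata of Section 5, which have simultaneous updates, communication, and creation and deletion of agents.*

Replacing the population by a finite positive measure $\mu$ of compact support gives the mean-field equation

$$
z'=f_0(z,m),\qquad \partial_t\mu+\operatorname{div}\big(f_1(z,m,\cdot)\,\mu\big)=0,\qquad m=\int g\,d\mu. \tag{3}
$$

Solutions are understood as measures transported along characteristics.

**Theorem 3 (mean-field equation).** *Let $B$ be closed. The property*

$$
(z,m_1,\dots,m_s,y_1,\dots,y_k)\in B\quad\text{for all }y_1,\dots,y_k\in\operatorname{supp}\mu
$$

*is invariant under (3) if and only if it is invariant for measures consisting of at most $N_0$ point masses. In particular, invariance is decidable for data as in Theorem 2.*

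**Theorem 4 (sharpness).** *Invariance for all $N$ becomes undecidable after any one of the following changes.*

1. *The evolution domain may be closed.*
2. *The property may be the conjunction of one closed and one open property.*
3. *Interactions $\sum_jw_jK(x_i,x_j)$ may have a rational kernel $K$ with no poles on the domain.*
4. *The weights are all fixed to $1$, or all fixed to $1/N$.*
5. *Properties may use pointers between agents, or $\forall\exists$ quantification over agents.*

### Notation and tools

For fixed $N$, let $G(x)$ be the $r\times N$ matrix with columns $g(x_i)$, and let $H(x)$ consist of its first $s$ rows. Thus $m=G(x)w$, and $\Phi$ depends on the weights only through $H(x)w$. Write $F$ for the polynomial vector field (1) on $(z,x,w)$-space. The field and the properties make sense for all real weight vectors. We use zero weights as an auxiliary device.

Theorem 1 uses three published results.

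**Carathéodory's theorem.** A nonnegative combination of vectors in $\mathbb R^n$ is a nonnegative combination of at most $n$ of them.

**Multiplicity estimate** (Binyamini [4, Corollary 1], improving Gabrielov [10]). Consider a polynomial vector field of degree at most $b$ in $\nu$ variables and a polynomial of degree at most $a$, where $a\ge\nu-1$. Along the trajectory through a nonsingular point, the polynomial either vanishes identically or vanishes at that point to order at most $2^{\nu+1}(a+(\nu-1)(b-1))^\nu$.

With the weights fixed, the $n$-agent system has $\nu=e+dn$ variables and degree at most $\delta^2$. Minors of $H$ have degree at most $s\delta$. Taking $a=s\delta+\nu-1$ gives:

> **(M)** Along any solution with at most $n$ agents and arbitrary real weights, a minor of $H$ that is not identically zero vanishes at time $0$ to order at most $M(n)$.

At a singular point the solution is constant, so (M) holds there too.

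**Alexandrov's theorem** [19, Theorem 14.25]. Let $\psi:\mathbb R^n\to\mathbb R$ be convex, and let $Y$ be the set where it is differentiable. For almost every $y$, we have $y\in Y$ and there is a symmetric matrix $\Lambda$ with

$$
\psi(y+\eta)=\psi(y)+\langle\nabla\psi(y),\eta\rangle+\tfrac12\langle\Lambda\eta,\eta\rangle+o(|\eta|^2), \tag{4}
$$

$$
\nabla\psi(y+\eta)=\nabla\psi(y)+\Lambda\eta+o(|\eta|)\qquad(y+\eta\in Y). \tag{5}
$$

## 3. Tangency at generic weights suffices

Fix $N$, and let $\mathbb K\subset\mathbb R$ be the countable field generated by the coefficients of $f_0,f_1,g$. For a point $p=(z,x,w)$, let

$$
V(p)=\{(0,0,u):G(x)u=0\}
$$

be the space of weight changes that preserve all aggregates. Call $p$ **generic** if every polynomial over $\mathbb K$ that vanishes at $p$ vanishes on the whole affine space $p+V(p)$.

**Lemma 5.** *Let $\Omega$ be open, and let $C\subseteq\Omega$ be closed in $\Omega$. Assume:*

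*(i) for each $p\in C$, we have $p+u\in C$ for all sufficiently small $u\in V(p)$;*

*(ii) for each generic $p\in C$, there are points $c(t)\in C$ with $c(t)=p+tF(p)+o(t)$ as $t\downarrow0$.*

*Then every solution that starts in $C$ and stays in $\Omega$ stays in $C$.*

If (ii) were assumed at every point, this would be the classical Nagumo–Bony–Brezis criterion [6]. Tangency on a dense subset is not enough in general, as the endpoint of a half-line shows. The new part is Step 1 below. The application of Alexandrov's theorem to nearest-point maps goes back to Asplund [3].

*Proof.* Assume $C\neq\emptyset$ and let $\overline C$ be its closure, so that $\overline C\cap\Omega=C$. "Nearest point" will mean nearest point of $\overline C$. The function

$$
\psi(y)=\sup_{p\in\overline C}\Big(\langle y,p\rangle-\tfrac12|p|^2\Big)=\tfrac12|y|^2-\tfrac12\operatorname{dist}(y,\overline C)^2
$$

is finite and convex. Every nearest point to $y$ is a subgradient of $\psi$ at $y$. Hence each $y$ in the differentiability set $Y$ has a unique nearest point $\pi(y)=\nabla\psi(y)$.

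**Step 1. For almost every $y$, if $\pi(y)\in\Omega$ then $\pi(y)$ is generic.**

For each polynomial $P$ over $\mathbb K$, consider the Borel set $Y_P=\{y\in Y:P(\pi(y))=0\}$. There are countably many such sets. So almost every $y$ satisfies (4) and (5) and is a Lebesgue density point of every $Y_P$ that contains it. Call such $y$ *good*. Fix a good $y$ with $p=\pi(y)\in\Omega$.

Suppose $P(p)=0$. By (5),

$$
\langle\nabla P(p),\Lambda\eta\rangle=o(|\eta|)\qquad\text{for }y+\eta\in Y_P.
$$

A set of density one at $y$ meets every open cone with vertex $y$ arbitrarily near $y$. Therefore

$$
\Lambda\nabla P(p)=0. \tag{6}
$$

Let $\Pi$ be the orthogonal projection onto $V(p)$. Since $p$ is nearest to $y$, assumption (i) gives $y-p\perp V(p)$. For small $\eta$ we may use $p+\Pi\eta\in C$ in the supremum defining $\psi(y+\eta)$. This gives

$$
\psi(y+\eta)\ge\psi(y)+\langle p,\eta\rangle+\tfrac12|\Pi\eta|^2 .
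$$

Comparison with (4) shows that $\langle\Lambda\eta,\eta\rangle\ge|\Pi\eta|^2$ for every $\eta$. Take $\eta=\nabla P(p)$ and use (6). We obtain

$$
P(p)=0\quad\Longrightarrow\quad\nabla P(p)\perp V(p) \tag{7}
$$

for every polynomial $P$ over $\mathbb K$.

Write $p=(z^0,x^0,w^0)$. Gaussian elimination, followed by clearing denominators, gives a basis of $\ker G(x^0)$ of the form $U_1(x^0),\dots,U_h(x^0)$, where each $U_a$ is a vector of polynomials over $\mathbb K$. Consider the derivations

$$
\partial_a=\sum_iU_{a,i}(x)\,\frac{\partial}{\partial w_i}
$$

of $\mathbb K[z,x,w]$. By (7), they map the ideal of polynomials vanishing at $p$ into itself. So if $P(p)=0$, all iterated derivatives $\partial_{a_1}\cdots\partial_{a_n}P$ vanish at $p$. The coefficients of $\partial_a$ do not involve $w$, so these values are the partial derivatives at $p$ of the restriction of $P$ to $p+V(p)$. By Taylor's formula that restriction is zero. Thus $p$ is generic.

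**Step 2. If $p\in\Omega$ is a nearest point to any $y$, then $\langle y-p,F(p)\rangle\le0$.**

For good $y$, this follows from Step 1, assumption (ii) and the inequality $|y-c(t)|\ge|y-p|$.

In general, $p$ is the unique nearest point to the midpoint $\bar y=(y+p)/2$. Choose good points $y_n\to\bar y$. Their nearest points are bounded, and each accumulation point is nearest to $\bar y$. Hence $\pi(y_n)\to p$, and eventually $\pi(y_n)\in\Omega$. The inequality passes to the limit.

**Step 3. Invariance.**

Let $\gamma:[0,T]\to\Omega$ be a solution starting in $C$. Since $C$ is closed in $\Omega$, there is a largest $t_0$ with $\gamma([0,t_0])\subseteq C$. Suppose $t_0<T$.

Take a closed ball in $\Omega$ centred at $\gamma(t_0)$, and let $\lambda$ be a Lipschitz constant for $F$ on it. For $t$ slightly above $t_0$, both $\gamma(t)$ and any nearest point $p$ lie in this ball. The function $\theta(t)=\operatorname{dist}(\gamma(t),\overline C)^2$ is Lipschitz, and Step 2 gives, almost everywhere,

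$$
\theta'\le2\langle\gamma-p,F(\gamma)\rangle\le2\langle\gamma-p,F(\gamma)-F(p)\rangle\le2\lambda\theta .
$$

Since $\theta(t_0)=0$, Gronwall's inequality gives $\theta=0$ just after $t_0$. This contradicts the choice of $t_0$. ∎

## 4. Proof of Theorem 1

We treat the closed and open cases together. If $\Phi$ is closed, put $\Psi=\Phi$. If $\Phi$ is open, put $\Psi=\neg\Phi$ and replace $(f_0,f_1)$ by $(-f_0,-f_1)$. A property is invariant within $Q$ exactly when its negation is invariant within $Q$ for the reversed flow. So in both cases $\Psi$ defines a closed set for each population size, and $\Psi$ is invariant for at most $N_0$ agents.

Fix $N>N_0$. Let $\Omega$ be the open set of $N$-agent states with positive weights that satisfy $Q$. Let $C\subseteq\Omega$ consist of those that satisfy $\Psi$. Assumption (i) of Lemma 5 holds because $\Psi$ and $Q$ see the weights only through aggregates. It remains to prove (ii).

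Fix $p=(z,x,w)\in C$. For any $v\in\mathbb R^N$, write $(z^v(t),x^v(t))$ for the local analytic solution that starts at $(z,x)$ with weights $v$. Agents of weight zero move but do not influence the others.

Call $v$ a **compression** of $w$ if:

- $v\ge0$ and $G(x)v=G(x)w$;
- its support $J$ has at most $n_s$ elements;
- the vectors $g(x_i)$ with $i\in J$ span the column space of $G(x)$.

**Lemma 6.** *If $v$ is a compression, then $(z^v(t),x^v(t),v)$ satisfies $\Psi$ for all sufficiently small $t\ge0$.*

*Proof.* Consider a set of agents $I\supseteq J$ with $|I|\le N_0$ such that the restricted state $(z,x_I,v_I)$ satisfies $\Psi$. This state has the same aggregates as $p$. Since $Q$ is universal, it also satisfies $Q$.

By the spanning condition, there is $u\in\mathbb R^I$ with $u_i=1$ on $I\setminus J$ and $\sum_{i\in I}u_ig(x_i)=0$. For small $\varepsilon>0$, the state $(z,x_I,v_I+\varepsilon u)$ has positive weights and satisfies $\Psi$ and $Q$.

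Because $Q$ is open, there is $\tau>0$ such that, for all small $\varepsilon\ge0$, the solution from this state exists and satisfies $Q$ on $[0,\tau]$. For $\varepsilon>0$ it satisfies $\Psi$ there, by invariance for $|I|$ agents. Since $\Psi$ is closed, the same holds for $\varepsilon=0$. The solution for $\varepsilon=0$ is the restriction of $(z^v,x^v,v)$ to $I$, and it has the same aggregates as the full solution at all times.

If $\Psi=\Phi$, this argument applies to every $I\supseteq J$ with $|I|\le N_0$. There are finitely many such sets, and each tuple of at most $k$ agents lies in one of them. Hence the full solution satisfies $\Phi$ for a short time.

If $\Psi=\neg\Phi$, take $I$ to be $J$ together with a tuple that violates $\Phi$ at $p$. The restricted solution violates $\Phi$ for a short time, and therefore so does the full solution. ∎

The next lemma uses Carathéodory's theorem to match moments, as in cubature and recombination methods [20]. Matching alone gives only an approximation. Genericity lets us correct the error exactly.

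**Lemma 7.** *If $p$ is generic, there are points $c(t)\in C$ with $c(t)=p+tF(p)+O(t^2)$ as $t\downarrow0$.*

*Proof.* Consider the following assertion.

> $(A_j)$ Some $j\times j$ minor $\Delta$ of $H$ satisfies $\operatorname{ord}_{t=0}\Delta(x^w(t))\le\kappa_j$.

The empty minor equals $1$, so $(A_0)$ holds. We show that for $j\le s$, assertion $(A_j)$ implies either the conclusion of the lemma or $(A_{j+1})$. This suffices, because $H$ has only $s$ rows and so $(A_{s+1})$ is false.

Assume $(A_j)$ and put $\ell=\kappa_j+2$.

*Choosing a compression.* Choose a set $J_0$ of at most $r$ agents whose columns span the column space of $G(x)$. For each agent $i$, list the Taylor coefficients of $g(x_i^w(t))$ of orders $0,\dots,\ell-1$ as a vector in $\mathbb R^{r\ell}$. Keep the weights on $J_0$, and apply Carathéodory's theorem to the weighted sum of the remaining vectors. This gives $v\ge0$ whose support contains $J_0$, has at most $r+r\ell=n_j\le n_s$ elements, and satisfies

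$$
G(x^w(t))\,(v-w)=O(t^\ell). \tag{8}
$$

In particular, $v$ is a compression.

The equations for $z$ and $x$ depend on the weights only through the aggregates. By (8), the curve $(z^w,x^w)$ therefore solves the equations with weights $v$ up to an error $O(t^\ell)$. Gronwall's inequality gives

$$
(z^v,x^v)=(z^w,x^w)+O(t^{\ell+1}). \tag{9}
$$

It follows that

$$
\operatorname{ord}_{t=0}\Delta(x^v(t))\le\kappa_j,\qquad b(t):=H(x^v(t))\,(v-w)=O(t^\ell). \tag{10}
$$

*Case 1: some $(j+1)\times(j+1)$ minor $\widetilde\Delta$ of $H$ is not identically zero along $x^v(t)$.*

Take the agents in the support of $v$ together with those indexing the columns of $\widetilde\Delta$. With $z$, they form an autonomous subsystem of at most $n_j+s$ agents. By (M), the order $a$ of $\widetilde\Delta(x^v(t))$ at $0$ is at most $M(n_j+s)=\kappa_{j+1}$.

Let $\mathcal L$ denote the Lie derivative along $F$. Then $\mathcal L^a\widetilde\Delta$ is a polynomial over $\mathbb K$ that is nonzero at $(z,x,v)\in p+V(p)$. Since $p$ is generic, it is nonzero at $p$. Thus $\widetilde\Delta(x^w(t))$ has order at most $\kappa_{j+1}$, and $(A_{j+1})$ holds.

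*Case 2: all such minors vanish identically along $x^v(t)$, or there are none.*

For small $t>0$, the matrix $H(x^v(t))$ has rank exactly $j$, and the $j$ columns used by $\Delta$ span its column space. That space contains $b(t)$. Hence there is a vector $u(t)$, supported on those columns, with

$$
H(x^v(t))\,u(t)=b(t).
$$

Apply Cramer's rule to the rows used by $\Delta$. By (10), $u(t)=O(t^{\ell-\kappa_j})=O(t^2)$. If $j=0$, then $b=0$ and we take $u=0$. Define

$$
c(t)=\big(z^v(t),\ x^v(t),\ w+u(t)\big).
$$

By (9), $c(t)=p+tF(p)+O(t^2)$. In particular, $c(t)\in\Omega$ for small $t>0$. By construction,

$$
H(x^v(t))\,(w+u(t))=H(x^v(t))\,v .
$$

So $c(t)$ agrees with $(z^v(t),x^v(t),v)$ in every quantity that $\Psi$ mentions. By Lemma 6, $c(t)\in C$. ∎

Lemma 7 is assumption (ii) of Lemma 5. Hence $\Psi$ is invariant for $N$ agents, which proves Theorem 1. ∎

## 5. Proof of Theorem 2

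For fixed $N$, expand all sums and all quantifiers over agents. This turns (1) into an ordinary polynomial system $\mathcal E_N$, and it turns $\Phi$ and $Q$ into formulas $\Phi_N$ and $Q_N$ of real arithmetic. Include positivity of the weights in $Q_N$. Invariance for $N$ agents is then validity of the dL formula $\Phi_N\to[\mathcal E_N\,\&\,Q_N]\Phi_N$.

We use two known facts about polynomial systems with semialgebraic properties and domains [12, 18]. First, invariance is equivalent to a computable formula of real arithmetic, in which any parameters remain free. Second, every valid invariance statement is provable in dL.

Write $\mathcal E$ for the quantified equation (1). For closed or open $\Phi$ and open $Q$, consider the rule

$$
\frac{\Phi_N\to[\mathcal E_N\,\&\,Q_N]\,\Phi_N\qquad(N=0,\dots,N_0)}{\Phi\to[\mathcal E\,\&\,Q]\,\Phi}\tag{C}
$$

whose conclusion ranges over all finite populations. Its side conditions are decidable by quantifier elimination, and it is sound by Theorem 1. If its conclusion is valid, then its premises are valid and hence provable. This proves part 2.

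For part 1, apply quantifier elimination to the conjunction of the $N_0+1$ arithmetic formulas. This also handles parameters, because $N_0$ does not depend on their values.

For part 3, define a **jump** as follows. It deletes a fixed number of nondeterministically chosen agents and creates a fixed number of new ones. It changes $z$ to $z^+$ and the state $x_i$ of each surviving agent to $x_i^+$. Survivors keep their weights. Let $\xi$ list $z$, $z^+$, the aggregates before and after the jump, and the states and weights of the deleted and created agents. The jump is specified by finitely many semialgebraic sets $R_j$. It is allowed when

$$
\big(\xi,(x_{i_1},x_{i_1}^+),\dots,(x_{i_j},x_{i_j}^+)\big)\in R_j
$$

for each $j$ and all distinct survivors $i_1,\dots,i_j$.

This covers universal tests, quantified assignments $\forall i\ x_i:=h(z,m,x_i)$, creation and disappearance. It also covers communication among boundedly many chosen agents, by deleting and recreating them.

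**Lemma 8.** *Let $\Phi$ and $\Phi'$ be universal properties, with $\Phi'$ of arity $k$. If a jump can lead from a state satisfying $\Phi$ to a state violating $\Phi'$, then it can do so with at most $k+2r$ survivors.*

*Proof.* Choose a tuple that violates $\Phi'$ after the jump. Keep the survivors in this tuple with their weights, and keep all deleted and created agents. Apply Carathéodory's theorem to the weighted sum of the vectors $(g(x_i),g(x_i^+))\in\mathbb R^{2r}$ over the other survivors. Discard those that receive weight zero.

The vector $\xi$ is unchanged. The jump conditions and $\Phi$ still hold because they are universal. The chosen tuple still violates $\Phi'$. ∎

A **distributed hybrid automaton** has finitely many locations, each with an equation (1) and an evolution domain, and finitely many jumps between locations. An annotation assigns a semialgebraic universal property to each location. This property must be closed or open unless the location's vector field is zero. The annotation is an **inductive invariant** if all flows and jumps preserve it.

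Flows are checked by part 1. Jumps are checked by Lemma 8 and quantifier elimination. This proves part 3. ∎

Applied to the identity jump, Lemma 8 also decides implications between universal properties. So one can check that a universal initial condition implies the annotation, and that the annotation implies a universal safety condition. Enumerating annotations finds such a safety proof whenever one exists.

Time-triggered control is covered for closed $\Phi$. If $\tau'=1$ and $\varepsilon$ is constant, a domain conjunct $\tau\le\varepsilon$ can be replaced by $\tau<\varepsilon$. The strict bound holds before the final instant of any evolution, and closedness gives $\Phi$ at that instant.

## 6. Proof of Theorem 3

Necessity is immediate. For sufficiency, note that on finite populations the property is a closed universal property of arity $k$: split the tuples according to which indices coincide. By Theorem 1, it is invariant for all finite populations.

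Consider a solution of (3) on $[0,T]$ that initially satisfies the property. Let $S=\operatorname{supp}\mu_0$, and let $X(t,y)$ be the characteristic starting at $y\in S$. Then $\operatorname{supp}\mu_t=X(t,S)$.

Partition $S$ into finitely many Borel cells of diameter at most $\varepsilon$, and discard the cells of measure zero. The closures of the remaining cells cover $S$. On each cell $E$, the mean of $g$ lies in the convex hull of the compact set $g(\overline E)$. We can therefore replace $\mu_0|_E$ by finitely many point masses in $\overline E$ with the same total mass and the same integral of $g$. The resulting population has the original aggregates and lies in $S$. So it satisfies the property initially, and hence for as long as its solution exists.

Compare each particle with all characteristics starting in its closed cell. Let $\theta(t)$ be the largest such distance, plus the discrepancy in $z$. Then $\theta(0)\le\varepsilon$. While $\theta\le1$, all points remain in a fixed compact set, and the aggregates differ by $O(\theta)$ with a constant independent of the partition. Gronwall's inequality shows that, for small $\varepsilon$, the particle solution exists on $[0,T]$ and $\theta=O(\varepsilon)$.

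Thus every tuple $(z(t),m_1(t),\dots,m_s(t),X(t,y_1),\dots,X(t,y_k))$ with $y_1,\dots,y_k\in S$ is a limit of points of $B$. Since $B$ is closed, the tuple lies in $B$. ∎

## 7. Proof of Theorem 4

It is undecidable whether a polynomial $D\in\mathbb Z[c_1,\dots,c_q]$ has a zero in $\mathbb N^q$, where $0\in\mathbb N$ [13]. In each case we construct a property that is invariant for all $N$ exactly when $D$ has no such zero.

**Parts 1 and 2.** We recover integers as orders of zeros, a device familiar from Denef and Lipshitz [9]. Use constant globals $c_1,\dots,c_q$ and two further globals $\eta,\zeta$. Agent $i$ has coordinates $a_i,y_{i1},\dots,y_{iq}$. Put $m_l=\sum_iw_iy_{il}$ and $\widetilde m_l=\sum_iw_ia_iy_{il}$, and let

$$
a_i'=0,\qquad y_{il}'=a_iy_{il},\qquad \eta'=\eta,\qquad
\zeta'=-D(c)^2-\sum_l\big((1+\eta)\widetilde m_l-c_l\,\eta\,m_l\big)^2 .
$$

Let $Z$ be the closed property $\zeta=0\wedge\eta=1\wedge\bigwedge_l m_l=1$.

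*Claim.* $D$ has a zero in $\mathbb N^q$ if and only if some solution passes through $Z$ and has $\zeta\equiv0$ on a time interval of positive length.

Suppose such a solution exists, and shift time so that it is in $Z$ at $t=0$. Then $D(c)=0$ and $\eta=\exp t$. Each $m_l$ is a finite sum of exponentials, hence entire, with $m_l(0)=1$ and $m_l'=\widetilde m_l$. The identity

$$
(1+\exp t)\,m_l'(t)=c_l\,(\exp t)\,m_l(t)
$$

holds on an interval, and therefore on $\mathbb C$. The residue of $m_l'/m_l$ at $t=\pi\sqrt{-1}$ is $c_l$. This residue is the order of vanishing of $m_l$ there, so $c_l\in\mathbb N$.

Conversely, let $c\in\mathbb N^q$ be a zero of $D$. Take agents $i=0,\dots,\max_l c_l$ with unit weights, $a_i=i$ and $y_{il}(0)=2^{-c_l}\binom{c_l}{i}$. Start with $\eta=1$ and $\zeta=0$. Then $m_l(t)=((1+\exp t)/2)^{c_l}$, so $\zeta\equiv0$ for all real $t$. This proves the claim.

For part 1, take the property $Z$ and the closed domain $\zeta=0$. Every solution of positive duration that starts in $Z$ leaves it, because $\eta$ changes. By the claim, invariance fails exactly when $D$ has a zero.

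For part 2, take the property $\zeta\le0\wedge\neg Z$ with no domain restriction. Since $\zeta$ is nonincreasing, a solution can leave this property only by reaching $Z$, and then $\zeta\equiv0$ up to that time. Conversely, the solution constructed above satisfies the property at negative times and violates it at time $0$. Again invariance fails exactly when $D$ has a zero.

**Part 3.** For $a,\tilde a\in(-1,1)^q$, put

$$
R(a,\tilde a)=\sum_{\alpha\in\mathbb N^q}\big(D(\alpha)^2-1\big)\,a^\alpha\tilde a^\alpha .
$$

This is a computable rational function with no poles on that set. Indeed, it results from applying the operator $D(a_1\partial_{a_1},\dots,a_q\partial_{a_q})^2-1$ to $\prod_l(1-a_l\tilde a_l)^{-1}$.

Give agent $i$ constant coordinates $a_i\in\mathbb R^q$ and $b_i\in\mathbb R$, and a coordinate $y_i$ with

$$
y_i'=\sum_jw_jb_jR(a_i,a_j).
$$

Take the open domain $\forall i:\ a_i\in(-1,1)^q$, and the closed property $m\ge0$, where $m=\sum_iw_ib_iy_i$. With $\lambda_i=w_ib_i$,

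$$
m'=\sum_{i,j}\lambda_i\lambda_jR(a_i,a_j)=\sum_\alpha\big(D(\alpha)^2-1\big)\Big(\sum_i\lambda_ia_i^\alpha\Big)^2 .
$$

If $D$ has no zero, then $m'\ge0$ and the property is invariant.

Suppose $D(\beta)=0$. Choose the $a_i$ and $\lambda_i$ to be the nodes and coefficients of a finite-difference quotient for $\partial^\beta/\beta!$ at the origin. As the step size tends to zero, $m'$ tends to the coefficient of $a^\beta\tilde a^\beta$ in $R$, which is $-1$. For a small step size, the solution starting with all $y_i=0$ therefore violates the property.

**Parts 4 and 5.** Let a global $\tau$ satisfy $\tau'=1$, and keep everything else constant. A property $\Theta\wedge\tau=0$, where $\Theta$ does not mention $\tau$, is then invariant exactly when $\Theta$ is unsatisfiable. It suffices to give a closed $\Theta$ that is satisfiable exactly when $D$ has a zero. These two obstructions are static. Stronger static results for sums with unit weights appear in [2, 8].

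For unit weights, require every $x_{il}\in\{0,1\}$ and $D(m_1,\dots,m_q)=0$, where $m_l=\sum_iw_ix_{il}$. The possible aggregate vectors are exactly the points of $\mathbb N^q$.

For weights $1/N$, add a coordinate $x_{i0}\in\{0,1\}$ with aggregate $m_0$, and a global $\sigma$. Require $x_{i0}x_{j0}=0$ for $i\ne j$, and $\sigma m_0=1$. This forces $\sigma=N$. Now use the equation $D(\sigma m_1,\dots,\sigma m_q)=0$.

For pointers $\rho_0,\dots,\rho_q$ from agents to agents, require $\sum_iw_i=1$ and

$$
\forall i:\quad D(x_{\rho_0(i)})=0\ \wedge\ \bigwedge_{l=1}^q\big(x_{il}=0\ \vee\ x_{\rho_l(i),l}=x_{il}-1\big).
$$

The population is finite and nonempty, so all coordinates are natural numbers and $D$ has a zero. Conversely, given a zero $c$, take the lattice points of $\prod_l[0,c_l]$ as the agents. Replacing each $\rho_l(i)$ by an existentially quantified agent gives the $\forall\exists$ version. ∎

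## 8. Limitations

The results decide inductive invariance. General safety is undecidable even in fixed dimension, and full QdL has no effective complete calculus [16].

The cutoff equals $3r+k$ when the property mentions no aggregates. In general, (2) is a tower of exponentials whose height grows linearly with $s$, so the procedure is not practical as it stands. I do not know whether an elementary or polynomial cutoff exists.
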